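\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{{\mathbb C}} \newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}} \newcommand{\N}{{\mathbb N}}
\newcommand{\Proj}{{\mathbf P}} \newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}} \newcommand{\KK}{{\mathcal K}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Frac}{\operatorname{Frac}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[Kummer towers and definability]{Kummer towers and definability in
function fields of complex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that at least one of the following statements is true.
(1) The function field of every complex curve, $\C(t)$ included, defines
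the integers, its valuation rings and its finite subsets, and so has an
undecidable first-order theory.
(2) A projective variety over $\C(x)$ with a point over $\C(x^{1/n})$ has a
point over $\C(x)$, provided that $n$ is prime to an integer depending only
on the number of variables and the degrees of the equations.
We do not determine which of the two holds.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Hilbert's Tenth Problem has a negative answer for many function fields of
characteristic zero. Denef \cite{Den78} treated rational function fields
over formally real fields. Kim and Roush treated $\C(t_1,t_2)$ \cite{KR92}
and rational function fields over $p$-adic fields with $p$ odd \cite{KR95}.
Eisentr\"ager \cite{Eis04,Eis07} and Moret-Bailly \cite{MB05} extended these
theorems to finite extensions. Becher, Daans and Dittmann \cite{BDD} defined
all valuation rings existentially for function fields of curves over global
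fields and over many large fields. In positive characteristic, see Fehm
\cite{Feh} for rational function fields over arbitrary constant fields.

The characteristic zero arguments detect valuations by means of anisotropic
quadratic forms. By Tsen's theorem this method is not available for $\C(t)$,
and even the decidability of the full first-order theory of $\C(t)$ is open.
Koll\'ar \cite{Kol08} proved that $\C[t]$ is not diophantine in $\C(t)$.
Scanlon \cite{Sca} proved that $\C$ with the set of singular moduli, a
structure definable in $\C(t)$, is decidable. The field $\C(t)$ was recently
shown to be unstable \cite{CFTY,DF}.

This paper settles neither Hilbert's Tenth Problem nor the first-order
decision problem for $\C(t)$. What we prove is that the first-order theory
is undecidable unless all projective varieties over $\C(x)$ have a uniform
descent property in the Kummer tower.

\begin{defn}\label{defK}
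A projective scheme $Z$ over $\C(x)$ has {\em complexity at most $d$} if it
is cut out in $\Proj^d$ by polynomials in $\C[x,X_0,\dots,X_d]$ which are
homogeneous in $X_0,\dots,X_d$ and have total degree at most $d$.

{\em Property $(\KK)$} is the following assertion. For every $d$ there is an
integer $M\geq1$ such that, for every $Z$ of complexity at most $d$ and every
$n\geq 1$ prime to $M$,
\[
Z(\C(x^{1/n}))\neq\emptyset\ \Longrightarrow\ Z(\C(x))\neq\emptyset .
\]
\end{defn}

\begin{thm}\label{Theorem}
Suppose that $(\KK)$ fails. Then there is a formula $\varphi(h;\vec y\,)$ in
the language of rings, without parameters, with the following property. In
the function field $\LL$ of any complex curve, the sets
$\{h\in\LL:\varphi(h;\vec y\,)\}$ are exactly the finite subsets of $\LL$.
Moreover $\Z$, the rings $\C[u]$ for $u\in\LL$, and the valuation rings of
$\LL/\C$ are definable, and the first-order theory of $\LL$ is undecidable.
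\end{thm}

\begin{cor}\label{corollary}
Property $(\KK)$ holds if the theory of $\C(t)$ is decidable. It also holds if
any one of $\Z$, $\C[t]$, $\C[t]_{(t)}$ is not definable in $\C(t)$ with
parameters.
\end{cor}

We know no proof of $(\KK)$ and no counterexample, and we think it more likely
to be true than false. The content of the corollary is therefore a necessary
condition. Any decision procedure for $\C(t)$, and any extension of Koll\'ar's
theorem to all first-order formulas, would prove a statement about rational
curves on varieties of every dimension and every Kodaira dimension.

The logical part of the proof gives an unconditional criterion.

\begin{defn}
A set $\Pi\subseteq\LL^*$ {\em separates powers} if
\begin{enumerate}
\item[(P1)] no element of $\Pi$ has a simple zero or a simple pole, and
\item[(P2)] for every $M\geq 1$ there is an $n\geq1$ prime to $M$ such that
$\Pi$ contains all $n$-th powers in $\LL^*$.
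\end{enumerate}
\end{defn}

\begin{thm}\label{criterion}
Let $\LL$ be the function field of a complex curve. The following are
equivalent, where parameters are allowed.
\begin{enumerate}
\item The finite subsets of $\LL$ form a definable family.
\item The valuation rings of $\LL/\C$ form a definable family.
\item The set $\{w^n:w\in\LL^*,\ n\geq2\}$ is definable.
\item Some definable subset of $\LL^*$ separates powers.
\end{enumerate}
\end{thm}

{\bf Notation:} Throughout, $C$ is a smooth projective connected complex curve
of genus $\gamma$, and $\LL=\C(C)$. For $P\in C(\C)$ we write $\ord_P$ for the
valuation at $P$ and $\OO_P$ for its valuation ring. The degree of a
nonconstant $h\in\LL$ is $[\LL:\C(h)]$. Definable means first-order definable
in the language of rings. A collection of subsets of $\LL^m$ is a {\em
definable family} if it is exactly the collection of sets defined by one
formula as its parameters vary over a definable set.

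\subsection{Idea of proof}
Let $Z$ have a point over $\C(x^{1/n})$ but none over $\C(x)$. For
$g\in\LL^*$ we ask whether $Z$ acquires an $\LL$-point after substituting
$\lambda g$ for $x$, for {\em every} constant $\lambda\neq0$. The answer is yes
if $g$ is an $n$-th power. It is no if $g$ has a simple zero or pole, because
the solutions then degenerate to a point of $Z$ over $\C(x)$. In
Section~\ref{powers} this produces a definable set that separates powers.

In Section~\ref{finite} we use such a set to code finite subsets of $\LL$.
The Chinese remainder theorem stores each element of a finite set modulo
$n$-th powers, with a different $n$ for each element. A count of zeros and
poles shows that only finitely many elements can be read from five such codes
at once, and a sixth code removes the unwanted ones. The theorems are proved
in Section~\ref{proof}.

The separate ingredients have well-known ancestors. Degenerating a curve in
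order to specialize a section is central in \cite{GHMS}. Coding by the Chinese
remainder theorem goes back to G\"odel. Bounding degrees by counting simple
points in fibers is an idea of Pheidas \cite{Phe91}, used again in \cite{Feh}.
Defining the constants by an elliptic curve goes back at least to
R.~Robinson \cite{Rob64}.

\section{Preliminaries}\label{prelim}

We need one definition of the constants that works for all curves.

\begin{lem}\label{constants}
There is a formula without parameters which defines $\C$ in every $\LL$.
\end{lem}
\begin{proof}
For $a\in\LL$ put
\[
S_a=\{u\in\LL:\exists v\ \ v^2=u(u-1)(u-a)\}.
\]
Call $a$ good if every element of $S_a$ is the square of an element of $S_a$.
If $a$ is good, each element of $S_a$ is a $2^m$-th power for all $m$, and
hence is constant.

Now choose $a\in\C\setminus\{0,1\}$ such that the elliptic curve
$v^2=u(u-1)(u-a)$ is not an isogeny factor of the Jacobian of $C$. This
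excludes only countably many $a$. There is then no nonconstant map from $C$ to
this curve, so $S_a=\C$ and $a$ is good. Thus $\C$ is the union of the $S_a$
with $a$ good.
\end{proof}

We will also use derivations of the constant field. Let $k_0\subset\C$ be a
countable algebraically closed field over which $C$ has a model $C_0$. Then
$\LL=\Frac(\C\otimes_{k_0}k_0(C_0))$, and every $k_0$-derivation $D$ of $\C$
extends uniquely to a derivation of $\LL$ that vanishes on $k_0(C_0)$.

\begin{lem}\label{derivation}
Let $f\in\LL^*$ and $P\in C(\C)$.
\begin{enumerate}
\item We have $D(\OO_P)\subseteq\OO_P$ and $\ord_P(Df)\geq\ord_P(f)-1$.
\item If $P\in C_0(k_0)$, then $\ord_P(Df)\geq\ord_P(f)$.
\item If $Df=0$ for every $k_0$-derivation $D$ of $\C$, then $f\in k_0(C_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
For an affine open $U\subset C_0$, the derivation $D$ preserves
$\C\otimes_{k_0}\OO(U)$, and hence all its localizations. So it preserves
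$\OO_P$. Write $f=z^eu$, with $z$ a uniformizer and $u$ a unit at $P$. Then
\[
Df/f=e\,Dz/z+Du/u,
\]
which gives (1). In case (2) we can take $z\in k_0(C_0)$, so that $Dz=0$.

For (3), note that $k_0(C_0)$ is algebraically closed in $\LL$. If
$f\notin k_0(C_0)$, then $df$ is therefore a nonzero element of
$\Omega_{\LL/k_0(C_0)}=\LL\otimes_\C\Omega_{\C/k_0}$. Some $\C$-linear form on
$\Omega_{\C/k_0}$ then gives a derivation $D$ with $Df\neq0$.
\end{proof}

\section{A definable set which separates powers}\label{powers}

Fix $d$. The polynomials of total degree at most $d$ in $x,X_0,\dots,X_d$ form
a finite-dimensional vector space. So there is an $r$, depending only on $d$,
such that every scheme of complexity at most $d$ is cut out by $r$ polynomials
$F_1,\dots,F_r$ as in Definition~\ref{defK}. Let $s$ be the tuple of their
coefficients, and write $Z_s$ for the scheme. For $g\in\LL^*$ let $\Phi(s,g)$
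be the statement
\[
\forall\lambda\in\C^*\ \ \exists X\in\LL^{d+1}\setminus\{0\}:\quad
F_1(\lambda g,X)=\dots=F_r(\lambda g,X)=0 .
\]
By Lemma~\ref{constants} this is a first-order formula in $s$ and $g$.

\begin{lem}\label{complete}
If $Z_s(\C(x^{1/n}))\neq\emptyset$, then $\Phi(s,h^n)$ holds for all
$h\in\LL^*$.
\end{lem}
\begin{proof}
There are polynomials $X_0(w),\dots,X_d(w)$ which generate the unit ideal of
$\C[w]$ and satisfy $F_i(w^n,X(w))=0$ for all $i$. Given $\lambda$, substitute
$w=\lambda^{1/n}h$. The values of the $X_j$ are not all zero.
\end{proof}

The next proposition is where projectivity is essential.

\begin{prop}\label{sound}
Let $g\in\LL^*$, and let $P\in C(\C)$ be a point with $e=\ord_P(g)\neq0$. If
$\Phi(s,g)$ holds, then $Z_s(\C(x^{1/|e|}))\neq\emptyset$.
\end{prop}
\begin{proof}
Choose a countable algebraically closed field $k_0\subset\C$ over which $C$,
$P$, $g$ and the $F_i$ are defined. Let $\OO_0$ be the local ring of $C_0$ at
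$P$, and let $z\in\OO_0$ be a uniformizer. Expansion in $z$ embeds $\OO_0$ in
$k_0[[z]]$ and $\LL$ in $\C((z))$. We have
\[
g=z^e(c_0+c_1z+c_2z^2+\cdots),\qquad c_m\in k_0,\quad c_0\neq0 .
\]

Choose $\mu\in\C$ transcendental over $k_0$. Extend the $\mu$-adic absolute
value of $k_0(\mu)$ to a nonarchimedean absolute value $|\cdot|$ on $\C$. It
is trivial on $k_0$, and $|\mu|<1$. Its residue field $\kappa$ is an extension
of $k_0$.

Put $z=\mu\tau$, so that $\C((z))=\C((\tau))$. Let $R\subset\C((\tau))$ be the
ring of series $\sum a_m\tau^m$ with $|a_m|\to0$ as $m\to\infty$. Let $R^\circ$
be the subring on which all $|a_m|\leq1$. Reducing coefficients gives a
homomorphism of $k_0$-algebras
\[
R^\circ\longrightarrow\kappa[\tau,\tau^{-1}].
\]
The ring $R$ contains $\C$ and $k_0[[\mu\tau]]$. So it contains the ring
$\C\otimes_{k_0}\OO_0$, whose fraction field is $\LL$.

Apply $\Phi(s,g)$ with $\lambda=\mu^{-e}$. The element
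\[
\lambda g=\tau^e(c_0+c_1\mu\tau+c_2\mu^2\tau^2+\cdots)
\]
lies in $R^\circ$ and reduces to $c_0\tau^e$. Let $X\neq0$ be a solution of
the equations $F_i(\lambda g,X)=0$ in $\LL$. The equations are homogeneous, so
after clearing denominators we may assume that $X\in R^{d+1}$. Among all
coefficients of all the $X_j$ there is one of largest absolute value. Divide
$X$ by it and reduce. We obtain a nonzero tuple $\overline X$ of elements of
$\kappa[\tau,\tau^{-1}]$ with
\[
F_i(c_0\tau^e,\overline X)=0\qquad(1\leq i\leq r).
\]

These identities are finitely many polynomial equations over $k_0$ in the
finitely many nonzero coefficients of $\overline X$. By the Nullstellensatz
they also have a nonzero solution with coefficients in $k_0$. This is a point
of $Z_s$ over $\C(\tau)$, where $x=c_0\tau^e$. As an extension of $\C(x)$, that
field is isomorphic to $\C(x^{1/|e|})$.
\end{proof}

\begin{thm}\label{Pi}
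If $(\KK)$ fails, then one formula without parameters defines, in every $\LL$,
a set which separates powers.
\end{thm}
\begin{proof}
Fix $d$ for which no integer $M$ as in Definition~\ref{defK} exists. Define
\[
\Pi=\bigl\{g\in\LL^*:\ \exists s\ \bigl(\Phi(s,g)\ \land\
\exists h\in\LL^*\ \neg\Phi(s,h)\bigr)\bigr\}.
\]
Here $s$ ranges over the tuples of constants for which each $F_i$ is
homogeneous in $X$. This range is definable by Lemma~\ref{constants}.

Suppose that $g$ has a simple zero or pole and that $\Phi(s,g)$ holds. Then
$Z_s(\C(x))\neq\emptyset$ by Proposition~\ref{sound}. So $\Phi(s,h)$ holds for
all $h\in\LL^*$, by Lemma~\ref{complete} with $n=1$. Hence $g\notin\Pi$, which
proves (P1).

Let $M\geq1$. By the choice of $d$ there are an $s$ and an $n$ prime to $M$
such that $Z_s$ has a point over $\C(x^{1/n})$ and none over $\C(x)$. By
Proposition~\ref{sound}, $\Phi(s,h)$ fails for any $h$ with a simple zero. By
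Lemma~\ref{complete}, $\Phi(s,g)$ holds for every $n$-th power $g\in\LL^*$.
This proves (P2).
\end{proof}

\section{Coding finite sets}\label{finite}

In this section $\Pi\subseteq\LL^*$ is any set which separates powers. For
$b\in\C$ and $y\in\LL^*$ put
\[
W(b,y)=\{h\in\LL\setminus\C:\ y/(h-b)\in\Pi\}.
\]

\begin{lem}\label{crt}
Let $A\subset\LL\setminus\C$ be finite, and let $b\in\C$. There are integers
$e_a$ such that $y=\prod_{a\in A}(a-b)^{e_a}$ satisfies $A\subseteq W(b,y)$.
\end{lem}
\begin{proof}
By (P2) there are pairwise coprime integers $n_a$, for $a\in A$, such that
$\Pi$ contains all $n_a$-th powers in $\LL^*$. Choose $e_a$ with
\[
e_a\equiv1\pmod{n_a},\qquad e_a\equiv0\pmod{n_{a'}}\quad\text{for }a'\neq a .
\]
Then $y/(a-b)$ is an $n_a$-th power for each $a\in A$.
\end{proof}

The following finiteness statement is an orbifold form of the theorem of de
Franchis. We include a proof.

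\begin{lem}\label{franchis}
Let $b_1,\dots,b_5\in\C$ be distinct, and let $\Sigma\subset C(\C)$ be finite.
There are only finitely many nonconstant $h\in\LL$ such that every simple zero
of each $h-b_j$ lies in $\Sigma$.
\end{lem}
\begin{proof}
Let $H$ be the set of such $h$, and let $h\in H$ have degree $\delta$. The
multiplicities $e_P$ of the zeros of $h-b_1,\dots,h-b_5$ add up to $5\delta$.
We have $e_P\leq2(e_P-1)$ whenever $e_P\geq2$. So the Riemann--Hurwitz formula
gives
\[
5\delta\leq|\Sigma|+2(2\delta+2\gamma-2),
\]
that is, $\delta\leq|\Sigma|+4\gamma-4$.

Choose a countable algebraically closed field $k_0\subset\C$ over which $C$,
the $b_j$ and the points of $\Sigma$ are defined. Let $D$ be a $k_0$-derivation
of $\C$, and suppose that $Dh\neq0$. Note that $Dh=D(h-b_j)$ for each $j$.

Let $P$ be a zero of some $h-b_j$. If $e_P\geq2$, then
$\ord_P(Dh)\geq e_P-1\geq e_P/2$ by Lemma~\ref{derivation}(1). If $e_P=1$, then
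$P\in\Sigma$, and $\ord_P(Dh)\geq1$ by Lemma~\ref{derivation}(2). So $Dh$ has
at least $5\delta/2$ zeros, counted with multiplicity.

On the other hand, $Dh$ is regular wherever $h$ is. At a pole of $h$ of order
$e$ it has a pole of order at most $e+1\leq2e$. So $Dh$ has at most $2\delta$
poles, a contradiction.

Hence $Dh=0$ for all $D$, and $h\in k_0(C_0)$ by Lemma~\ref{derivation}(3).
Thus $H$ is countable. It is also a constructible subset of the complex points
of the finite type scheme of morphisms $C\to\Proj^1$ of degree at most
$|\Sigma|+4\gamma-4$. A countable constructible set over $\C$ is finite.
\end{proof}

\begin{prop}\label{sets}
Let $\theta$ range over $\LL$, let $y_1,\dots,y_6$ range over $\LL^*$, and let
$b_1,\dots,b_6$ range over distinct elements of $\C$. Then the sets
\begin{equation}\label{family}
\theta+\bigcap_{j=1}^6W(b_j,y_j)
\end{equation}
are exactly the finite subsets of $\LL$.
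\end{prop}
\begin{proof}
If $h\in W(b,y)$, then by (P1) every simple zero of $h-b$ is a zero or pole of
$y$. By Lemma~\ref{franchis} the intersection of the first five sets
$W(b_j,y_j)$ is therefore already finite.

Conversely, let $A\subset\LL$ be finite. Choose $\theta$ such that $A-\theta$
contains no constant. Replacing $A$ by $A-\theta$, we may assume that
$\theta=0$ and $A\cap\C=\emptyset$. Choose distinct constants $b_1,\dots,b_5$,
and choose $y_1,\dots,y_5$ by Lemma~\ref{crt}. Then
$B=\bigcap_{j\leq5}W(b_j,y_j)$ is a finite set of nonconstant functions which
contains $A$.

Let $T\subset C(\C)$ be the finite set consisting of the poles and
ramification points of the elements of $B$, and the zeros of the differences
of distinct elements of $B$. Choose a constant $b_6$ which differs from
$b_1,\dots,b_5$ and from all values $h(P)$ with $h\in B$ and $P\in T$. Let
$y_6=\prod_{a\in A}(a-b_6)^{e_a}$ be as in Lemma~\ref{crt}, so that
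$A\subseteq W(b_6,y_6)$.

Let $h\in B\setminus A$, and let $P$ be a zero of $h-b_6$. Then $P\notin T$.
So this zero is simple, and each $a-b_6$ with $a\in A$ is a unit at $P$. Hence
$y_6/(h-b_6)$ has a simple pole at $P$, and $h\notin W(b_6,y_6)$ by (P1).
Therefore $B\cap W(b_6,y_6)=A$.
\end{proof}

\section{Proof of the main theorems}\label{proof}

We need a standard consequence of quantification over finite sets.

\begin{lem}\label{sequences}
Suppose that the finite subsets of $\LL$ form a definable family. Then $\Z$,
the relation $f\in\C[u]$, and the set $\{w^n:w\in\LL^*,\ n\geq2\}$ are
definable, and the rings $\OO_P$ form a definable family. No further
parameters are needed.
\end{lem}
\begin{proof}
An element $n\in\LL$ lies in $\N$ if and only if there is a finite set $E$
such that $0\in E$ and $u+1\in E$ for all $u\in E\setminus\{n\}$. So $\N$, its
ordering, and $\Z$ are definable.

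Let $G\subset\LL^2$ be finite, say $G\subseteq A\times B$ with $A$ and $B$
finite. Choose $u\in\LL$ such that $(a,b)\mapsto a+ub$ is injective on
$A\times B$, and let $E$ be the image of $G$. Then
\[
G=\{(a,b)\in A\times B:\ a+ub\in E\}.
\]
So the finite subsets of $\LL^2$ form a definable family. In particular we can
quantify over finite sequences, viewed as functions $\{0,\dots,n\}\to\LL$.

We have $f\in\C[u]$ if and only if there is a sequence $f_0,\dots,f_n$ with
$f_0=0$, $f_n=f$ and $f_{i+1}-uf_i\in\C$ for all $i<n$. We have $f=w^n$ if and
only if there is a sequence with $f_0=1$, $f_n=f$ and $f_{i+1}=wf_i$ for all
$i<n$.

For nonconstant $u$ the local ring $R_u=\C[u]_{(u)}$ is now definable,
uniformly in $u$. So is its integral closure in $\LL$: an element $f$ is
integral over $R_u$ if and only if there is a sequence with $f_0=1$, $f_n=0$
and $f_{i+1}-ff_i\in R_u$ for all $i<n$. This integral closure is the
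intersection of the $\OO_P$ over the zeros $P$ of $u$. It is a local ring,
which is a first-order condition, exactly when $u$ has only one zero. By the
Riemann--Roch theorem every $P$ is the only zero of some $u$.
\end{proof}

\subsection{Function fields of complex curves}

\begin{proof}[{\bf Proof of Theorem~\ref{criterion}}]
Statement (4) implies (1) by Lemma~\ref{constants} and
Proposition~\ref{sets}. Statement (1) implies (2) and (3) by
Lemma~\ref{sequences}. The set in (3) separates powers, so (3) implies (4).

Finally assume (2). An element $g\in\LL^*$ has a simple zero or pole at $P$ if
and only if $g$ or $g^{-1}$ generates the maximal ideal of $\OO_P$. So the set
of $g$ with no simple zero or pole is definable, and it separates powers.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{Theorem}}]
Let $\Pi$ be the set from Theorem~\ref{Pi}, and let
$\vec y=(\theta,b_1,\dots,b_6,y_1,\dots,y_6)$. Let $\varphi(h;\vec y\,)$ say that
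the $b_j$ are distinct constants, that the $y_j$ are nonzero, and that $h$ lies
in the set \eqref{family}. This formula has no parameters and does not depend
on $\LL$. By Proposition~\ref{sets} it defines exactly the finite subsets of
$\LL$.

The other definability statements follow from Lemma~\ref{sequences}. In
particular the subring $\Z$ is definable without parameters. Relativizing
quantifiers to it reduces the theory of $\langle\Z,0,1;+,\cdot\rangle$ to the
theory of $\LL$, which is therefore undecidable.
\end{proof}

\subsection{Function fields of real curves}
The undecidability statement passes to curves over $\R$, including those
without real points.

\begin{cor}
If $(\KK)$ fails, then the function field $F$ of every geometrically connected
curve over $\R$ has an undecidable first-order theory.
\end{cor}
\begin{proof}
The field $F(\sqrt{-1})$ is the function field of a complex curve, and it is
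interpretable in $F$ without parameters. Apply Theorem~\ref{Theorem}.
\end{proof}

\begin{rem}
A counterexample to $(\KK)$ cannot consist of smooth rationally connected
varieties, since these have rational points \cite{GHS}. Nor can it consist of
torsors under abelian varieties. Such a torsor has a closed point of degree
bounded in terms of its complexity, and it is trivial as soon as it has
another point of coprime degree.

On the other hand, $(\KK)$ cannot be proved by a local argument at $x=0$.
Campana \cite{Cam05} studies fibered surfaces with a fiber whose components
have multiplicities $2$ and $3$. If such a fiber lies over $x=0$, the generic
fiber has no point over $\C((x))$, but it has points over $\C((x^{1/n}))$ for
all large $n$.
\end{rem}

\end{document}
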